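\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\dbar}{\bar\partial}

\begin{document}

\title{Holomorphic twists and the Wess--Zumino gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the holomorphic twist of a four-dimensional $\N=1$ gauge theory, with chiral matter and superpotential, is holomorphic BF theory coupled to a $\beta\gamma$ system. The Dolbeault gauge field of the twisted theory is the parameter of the supergauge transformation that keeps the vector superfield $V$ in Wess--Zumino gauge. The twist can therefore be read off from the transformation law of $e^V$, without expanding the Lagrangian in components. We obtain an explicit local canonical transformation that splits the twisted BV action into the holomorphic action and a decoupled acyclic term. The equivalence holds with or without auxiliary fields, as a family over the nonzero nilpotent supercharges, and on K\"ahler surfaces.
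\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A nonzero nilpotent supercharge in four-dimensional $\N=1$ supersymmetry determines a complex structure on spacetime. Adding it to the BRST differential produces a holomorphic field theory. The central result of Saberi and Williams~\cite[\S4.3 and \S4.7]{SW}, on which their study of characters and symmetries rests, identifies this theory in the BV formalism: it is holomorphic BF theory, coupled to a $\beta\gamma$ system with superpotential. The purpose of this note is to give a simpler proof of that result.

The twist goes back to Johansen~\cite{Johansen}; see also Witten~\cite{Witten}. For pure gauge theory, the relation to BF theory was proposed by Baulieu and Tanzini~\cite{BT} and proved by Costello~\cite{Costello}. The derivation in~\cite{SW} decomposes the component fields under $U(2)$, finds the acyclic pairs one multiplet at a time, and assembles what is left into Dolbeault forms. Elliott, Safronov, and Williams~\cite[\S10.1]{ESW} treat the coupled system, without superpotential, by expanding the twisted BV action and eliminating trivial doublets. More recently, Li, Liu, and Chang~\cite[\S3]{LLC} review the twist using canonical changes of variables, allowing general superspace interactions, and Balisa and Casali~\cite{BC} obtain it from twistor space.

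Our proof starts from the textbook superspace definition of the theory. Supersymmetry does not preserve the Wess--Zumino gauge, and must be followed by a compensating supergauge transformation. The parameter of this transformation is a chiral superfield, and a chiral superfield is a Dolbeault form. \emph{Together with the ordinary ghost, this parameter is the gauge field of holomorphic BF theory.} The single equation that determines it also gives its transformation law, and exhibits the rest of the vector multiplet as acyclic. Every term of the action except the superpotential is an integral over antichiral superspace, where the supercharge is a coordinate derivative; these terms are therefore exact, and a shift of the antifields removes them. We use no spinor identities and no homotopy transfer, and we treat gauge fields and matter at the same time.

Several ingredients are well known. The identification of chiral superfields with Dolbeault forms appears in~\cite[\S4.6]{SW} and~\cite[\S2.3]{BGKWWY}. Baulieu and Martin~\cite{BM} write the supercharge in the form~\eqref{eq:Q}, and their superconnection contains our field $a$. The compensating transformation is textbook material~\cite{WB,FOF}. Exactness of the non-holomorphic terms in the action is familiar from~\cite{Johansen,CDFK}. Shifting antifields by the differential of an odd functional is the gauge-fixing device of~\cite{BV}, and canonical transformations are used to simplify twisted actions in~\cite{LLC,HP}. Our contribution is the derivation in Lemma~\ref{lem:fields}, and the resulting short proof of the full statement. As in~\cite{SW}, that statement concerns classical perturbative field theory.

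The note is organized as follows. In~\S\ref{sec:prelim} we recall the definition of the theory and of its twist. In~\S\ref{sec:twist} we state the result, and prove it on flat space with auxiliary fields. In~\S\ref{sec:variants} we eliminate the auxiliary fields, vary the supercharge, and pass to K\"ahler surfaces.

\section{$\N=1$ gauge theories in superspace}
\label{sec:prelim}

The material of~\S\ref{ssec:super} and~\S\ref{ssec:theory} is that of~\cite[Chs.~IV--VII]{WB}, with numerical factors absorbed into the fields and couplings. We work in Euclidean signature with complex fields, so that barred and unbarred fields are independent. Actions are local functionals, taken modulo total derivatives.

\subsection{Conventions for superfields}
\label{ssec:super}

In chiral coordinates $(y,\theta^\alpha,\bar\theta^{\dot\alpha})$ on superspace, the dotted supercharges and the spinor derivatives are
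\[
\bar Q_{\dot\alpha} = \frac{\partial}{\partial\bar\theta^{\dot\alpha}} + \theta^\alpha\partial_{\alpha\dot\alpha},
\qquad
\D_\alpha = \frac{\partial}{\partial\theta^\alpha} - \bar\theta^{\dot\alpha}\partial_{\alpha\dot\alpha},
\qquad
\bar\D_{\dot\alpha} = \frac{\partial}{\partial\bar\theta^{\dot\alpha}}.
\]
The supercharges anticommute with the spinor derivatives. Chiral superfields are those killed by $\bar\D$, and antichiral superfields are those killed by $\D$.

A nonzero nilpotent supercharge $Q$ has definite chirality. Exchanging dotted and undotted spinors if necessary, we choose a unimodular basis in which $Q=\bar Q_{\dot1}$, and write $(\xi,\eta)=(\bar\theta^{\dot1},\bar\theta^{\dot2})$. The vector fields $\partial_{\alpha\dot1}$ span an isotropic plane, so they are the derivatives $\partial/\partial\bar z^\alpha$ for linear complex coordinates $z^\alpha$ on $\R^4$. Put $\theta^\alpha=d\bar z^\alpha$. The algebra of superfields is then $\Omega^{0,*}(\C^2)[\xi,\eta]$, and
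\begin{equation}
\label{eq:Q}
Q=\partial_\xi+\dbar .
\end{equation}
The chiral superfields form the subalgebra $\Omega^{0,*}(\C^2)$. The chiral integral $\int d^4y\,d^2\theta$ is integration against a constant holomorphic volume form $\Omega$, which equals $d^2z$ after rescaling $z$. An antichiral superfield is freely determined by its restriction $f$ to $\theta=0$; it is
\begin{equation}
\label{eq:antichiral}
\exp(-\xi\dbar-\eta\dbar')f,
\qquad\text{where}\quad \dbar'=\theta^\alpha\partial_{\alpha\dot2}.
\end{equation}

\subsection{Fields, symmetries, and the action}
\label{ssec:theory}

Fix a Lie algebra $\fg$ with a nondegenerate invariant form $\kappa$, and a representation $R$. Fix also invariant holomorphic functions $W$ on $R$ and $\bar W$ on $R^\vee$, vanishing to at least second order at the origin. The fields are a chiral superfield $\Phi$ with values in $R$, an antichiral superfield $\bar\Phi$ with values in $R^\vee$, a $\fg$-valued vector superfield $V$, and the ordinary ghost $c\in C^\infty(\R^4)\otimes\fg$. The ghost is odd, and the three superfields are even. The \emph{Wess--Zumino gauge} requires $V$ to vanish both at $\theta=0$ and at $\xi=\eta=0$. Thus
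\begin{equation}
\label{eq:V}
V=\xi a+\eta v+\xi\eta w,
\qquad a,v,w\in\Omega^{0,\geq1}\otimes\fg,
\end{equation}
with $a,v$ odd and $w$ even. The coefficients are the connection, the gauginos, and the auxiliary field; see Remark~\ref{rmk:components}.

Let $\delta$ be the sum of the BRST differential and the action of $Q$ on the component fields. It is an odd derivation, which commutes with spacetime derivatives and anticommutes with $\theta$, $\xi$, and $\eta$. Writing $H=e^V$ and multiplying in the enveloping algebra of $\fg$, it is defined by $\delta c=c^2$ and
\begin{align}
\delta H&=QH+\bar\Lambda H-H\Lambda, \label{eq:dH}\\
\delta\Phi&=Q\Phi+\Lambda\Phi,
\qquad
\delta\bar\Phi=Q\bar\Phi-\bar\Phi\bar\Lambda. \label{eq:dPhi}
\end{align}
Here the odd supergauge parameters $\Lambda$ and $\bar\Lambda$ are chiral and antichiral, respectively. They are fixed by requiring that $\Lambda|_{\theta=0}=c$ and that~\eqref{eq:dH} preserve the Wess--Zumino gauge. Since the auxiliary fields are present, the algebra closes off shell: $\delta^2=0$.

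The action is
\begin{equation}
\label{eq:S}
S=\int\Omega\wedge W(\Phi)+\int d^4y\;\partial_\eta\partial_\xi\,\cL\big|_{\theta=0},
\end{equation}
where
\[
\cL=\bar\Phi\,\D^2(H\Phi)+\kappa(G_{\dot1},G_{\dot2})+\bar W(\bar\Phi),
\qquad
G_{\dot\alpha}=\D^2\big((\bar\D_{\dot\alpha}H)H^{-1}\big).
\]
We have written the $D$-term $\int d^4\theta\,\bar\Phi e^V\Phi$ as an antichiral integral. We have also used the antichiral form of the Yang--Mills term, which differs from the chiral form by a total derivative.

Each of $X=\bar\Phi$, $\D^2(H\Phi)$, $G_{\dot\alpha}$ is antichiral and transforms covariantly, so that $\delta X=QX+\bar\Lambda\cdot X$. (For $G$, the inhomogeneous term is $-\D^2\bar\D_{\dot\alpha}\bar\Lambda$, which vanishes because $\bar\Lambda$ is antichiral.)

\subsection{The theory on a K\"ahler surface}
\label{ssec:curved}

Choose the basis of dotted spinors to be orthogonal, and give $V$, $\Phi$, and $\bar\Phi$ R-charge zero. The combinations of rotations and R-symmetries that fix $Q$ act through $U(2)$. This group acts on $\theta^\alpha$ as on $d\bar z^\alpha$, fixes $\xi$, and acts on $\eta$ by a character. All component fields are therefore $U(2)$-tensors.

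On a K\"ahler surface $M$, the theory is defined by minimal coupling~\cite{Johansen,Witten}. The components become tensor fields, and derivatives in $\delta$ and in $S$ become Levi-Civita derivatives. If there is a superpotential, $M$ is required to be Calabi--Yau, and the terms containing $W$ and $\bar W$ are paired with its holomorphic volume form $\Omega$ and with $\bar\Omega$, respectively.

\subsection{The BV formalism}
\label{ssec:BV}

Let $u$ run over the component fields, including $c$, and let $u^*$ be the antifield of $u$. The \emph{twisted theory} has BV action
\begin{equation}
\label{eq:BV}
\fS=S+\int\sum_u(\delta u)\,u^*
\end{equation}
and BV differential $s=\{\fS,-\}$.

Suppose that a BV theory has local coordinates of the form $(p,x,sx)$, and that the locus $x=sx=0$ is symplectic. This locus is preserved by $s$, so it is a BV theory with the restricted action. We say that it is obtained by \emph{discarding acyclic pairs}. Its inclusion respects the symplectic forms, the actions, and the differentials. It is also a quasi-isomorphism of linearized complexes, since the quotient is the cone of an identity map. Two theories are \emph{equivalent} if they are related by such steps and by local canonical transformations. In particular, they are then perturbatively equivalent in the sense of~\cite{ESW}.

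\section{The holomorphic twist}
\label{sec:twist}

\begin{prop}[Compare {\cite[\S4.3 and \S4.7]{SW}}]
\label{prop:main}
Let $M$ be $\R^4$ with any nonzero nilpotent supercharge, or a K\"ahler surface as in~\S\ref{ssec:curved}. With or without auxiliary fields, the twist of the $\N=1$ theory on $M$ is equivalent to the BV theory with fields
\begin{align*}
\A&\in\Omega^{0,*}(M,\fg)[1], & \gamma&\in\Omega^{0,*}(M,R),\\
b&\in\Omega^{2,*}(M,\fg^\vee), & \beta&\in\Omega^{2,*}(M,R^\vee)[1]
\end{align*}
and action
\[
\fS_{\mathrm{hol}}=\int_M\big\langle b,\dbar\A+\tfrac12[\A,\A]\big\rangle+\big\langle\beta,(\dbar+\A)\gamma\big\rangle+\Omega\wedge W(\gamma).
\]
The equivalence is $\Z/2$-graded, and is $\Z$-graded when $W=\bar W=0$. On $\R^4$, it holds as a family over the nonzero nilpotent supercharges.
\end{prop}

Taking $\fg=0$ gives the twist of the Wess--Zumino model. In this section we work on $\R^4$, with auxiliary fields.

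\subsection{The twisted differential}

Write $\bar\Phi|_{\theta=0}=n+\xi n'$, where $n$ and $n'$ are functions of $y$ and $\eta$. The fields of the theory are then $c,a,v,w,\Phi,n,n'$. Set
\[
\A=c+a,\qquad\gamma=\Phi .
\]

\begin{lem}
\label{lem:fields}
We have $\Lambda=\A$ and $\bar\Lambda|_{\theta=0}=c$, and
\begin{align}
\delta\A&=\dbar\A+\tfrac12[\A,\A],
& \delta\gamma&=(\dbar+\A)\gamma, \label{eq:hol}\\
\delta v&=-w+\dbar v+\dbar'c+[c+\tfrac12a,v],
& \delta n&=n'-nc. \label{eq:pairs}
\end{align}
\end{lem}

\begin{proof}
By~\eqref{eq:V},
\[
H=1+\xi a+\eta v+\xi\eta\big(w+\tfrac12(va-av)\big).
\]
Preserving the Wess--Zumino gauge means that the right side of~\eqref{eq:dH} vanishes at $\theta=0$ and at $\xi=\eta=0$. The first condition gives $\bar\Lambda|_{\theta=0}=c$. By~\eqref{eq:antichiral}, it follows that $\bar\Lambda=c-\xi\dbar c-\eta\dbar'c$ modulo $\xi\eta$. The second condition then reads $a+c-\Lambda=0$, so $\Lambda=\A$.

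The coefficients of $\xi$ and of $\eta$ in~\eqref{eq:dH} are
\begin{align*}
-\delta a&=-\dbar a-\dbar c-ca-a\A,\\
-\delta v&=w+\tfrac12(va-av)-\dbar v-\dbar'c-cv-v\A.
\end{align*}
Together with $\delta c=c^2$, the first gives $\delta\A=\dbar\A+\A^2$. The second is the formula for $\delta v$. The remaining formulas are the two equations~\eqref{eq:dPhi}, with the second restricted to $\theta=\xi=0$.
\end{proof}

\subsection{The twisted action}

Let $\ell$ be the coefficient of $\eta$ in $\cL|_{\theta=\xi=0}$, and put $\Psi=\int d^4y\,\ell$.

\begin{lem}
\label{lem:action}
$S=\int\Omega\wedge W(\gamma)-\delta\Psi$.
\end{lem}

\begin{proof}
At $\theta=0$ we have $Q=\partial_\xi$ and $\bar\Lambda=c$. The three covariant superfields of~\S\ref{ssec:theory} therefore satisfy
\begin{equation}
\label{eq:cov}
\delta X=\partial_\xi X+c\cdot X\qquad\text{at }\theta=0.
\end{equation}
Since $\cL$ is a $\fg$-invariant function of them, $\delta\cL=\partial_\xi\cL$ at $\theta=0$. Taking the coefficient of $\eta$ gives $-\delta\ell=\partial_\eta\partial_\xi\cL|_{\theta=0}$.
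\end{proof}

\subsection{The canonical transformation}
\label{ssec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:main} on $\R^4$, with auxiliary fields]
Put $r=(v,n)$ and $r'=\delta r$. Equations~\eqref{eq:pairs} can be solved for $w$ and $n'$. Hence
\[
(c,a,v,w,\Phi,n,n')\longmapsto(\A,\gamma,r,r')
\]
is a local polynomial change of variables, with a local polynomial inverse. In the new variables, $\delta$ is given by~\eqref{eq:hol} together with $\delta r=r'$ and $\delta r'=0$.

Extend this change of variables to the antifields by its cotangent lift, which is canonical. The second term of~\eqref{eq:BV} is the pairing of the vector field $\delta$ with a covector, so it has the same form in the new variables.

Next make the substitution $u^*\mapsto u^*+\partial\Psi/\partial u$, where $\partial/\partial u$ is the left variational derivative. This is translation by an exact one-form, so it is canonical as well. It adds $\delta\Psi$ to $\fS$, and so by Lemma~\ref{lem:action} it replaces $S$ with $\int\Omega\wedge W(\gamma)$.

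Finally, use the wedge pairing to assemble the antifields of $\A$ and $\gamma$ into $(2,*)$-forms $b$ and $\beta$. We choose the signs of their components so that the corresponding terms of~\eqref{eq:BV} read $\int\langle b,\delta\A\rangle+\langle\beta,\delta\gamma\rangle$. By~\eqref{eq:hol}, the BV action is now
\begin{equation}
\label{eq:split}
\fS=\fS_{\mathrm{hol}}(\A,b,\gamma,\beta)+\int\langle r',r^*\rangle .
\end{equation}
The last term is decoupled, and gives $sr=\pm r'$ and $sr'^*=\pm r^*$. Discarding these acyclic pairs leaves $\fS_{\mathrm{hol}}$.

For the $\Z$-grading, give $\theta$ and $c$ degree $1$, give $\xi$ and $\eta$ degree $-1$, and give $V,\Phi,\bar\Phi$ total degree $0$. When $W=\bar W=0$, the functional $\Psi$ has degree $-1$, and every step above is homogeneous.
\end{proof}

\begin{rmk}
\label{rmk:components}
Up to normalization, the fields in~\eqref{eq:V} have the following components in Dolbeault degrees one and two, in the notation of~\cite[\S4.7]{SW}:
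\[
a=(A^{0,1},\lambda_-),\qquad v=(A^{1,0},\lambda_+),\qquad w=(\bar\lambda,\;D+\mathrm{const}\cdot\partial^\mu A_\mu).
\]
Thus $\A=c+A^{0,1}+\lambda_-$, and~\eqref{eq:pairs} contains the acyclic pairs $(A^{1,0},\bar\lambda)$ and $(\lambda_+,D)$ found there. The matter multiplet that survives the twist is the one that carries a bar in~\cite{SW}.
\end{rmk}

\section{Auxiliary fields, families, and K\"ahler surfaces}
\label{sec:variants}

We now complete the proof of Proposition~\ref{prop:main}.

\subsection{The twist without auxiliary fields}
\label{ssec:aux}

Let $f$ denote the auxiliary fields to be eliminated: $(F,\bar F)$, or $D$, or all three. The formulation without them is obtained from the BV action by setting $f^*=0$ and solving the equation of motion for $f$; see~\cite[\S3.4]{SW} and~\cite{BBOW}. It makes no difference whether this is done before or after the supersymmetry ghost is given the value $Q$.

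The following argument is standard~\cite{Henneaux}. The auxiliary fields enter $\fS$ without derivatives, through a fixed nondegenerate quadratic form and through terms linear in $f$. So $sf^*=\pm\partial\fS/\partial f$ is an invertible linear function of $f$, plus terms independent of $f$. We may therefore use $sf^*$ as a coordinate in place of $f$. On the locus $f^*=sf^*=0$, the symplectic form is that of the remaining fields and antifields. Eliminating $f$ is thus an instance of discarding acyclic pairs, and the two formulations of the twisted theory are equivalent.

\subsection{The family over the nilpotence variety}

The proof in~\S\ref{sec:twist} used only that $Q$ is the first vector of a unimodular basis, and every formula in it is polynomial in that basis. To make the dependence explicit, fix one basis and let $Q=\varepsilon_+\bar Q_{\dot1}+\varepsilon_-\bar Q_{\dot2}$. The chiral integral does not depend on $\varepsilon$, while $\dbar$ and $\A$ become
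\[
\dbar_\varepsilon=\varepsilon_+\dbar+\varepsilon_-\dbar',
\qquad
\A_\varepsilon=c+\varepsilon_+a+\varepsilon_-v .
\]
This is the family of Dolbeault complexes of~\cite[\S4.4]{SW}. The second basis vector, and with it the splitting~\eqref{eq:split}, can be chosen algebraically on each of the charts $\varepsilon_\pm\neq0$. It can be chosen smoothly on all of $\C^2\setminus0$ by taking it orthogonal to $Q$. The other component of the nilpotence variety is obtained by exchanging chiral and antichiral superfields.

\subsection{K\"ahler surfaces}

The proof in~\S\ref{sec:twist} used flat space only through the identities~\eqref{eq:hol}, \eqref{eq:pairs}, \eqref{eq:cov}, and $\delta^2=0$. These are $U(2)$-equivariant identities between differential polynomials in the component fields. Minimal coupling can spoil such an identity only through a commutator of covariant derivatives. We check that no nonzero commutator occurs.

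Give weight $k$ to a component of $V$ or $\Phi$ that multiplies $k$ factors of $\theta$. Give weight $0$ to $c$, $n$, and $n'$, and weight $1$ to each spacetime derivative. Then $\delta$ preserves weight, and the components of $\D^2(H\Phi)$ and $G_{\dot\alpha}$ at $\theta=0$ have weight $2$. All of our identities therefore have weight at most $2$. The fields $n$ and $n'$ occur only in their own transformation laws, which have weight $0$ and so contain no derivatives. Consequently no field is differentiated three times, and the only fields that can be differentiated twice are $c$ and $\Phi|_{\theta=0}$. Both are scalars, on which two Levi-Civita derivatives commute.

The identities therefore hold on $M$. Because $M$ is K\"ahler, the operator $d\bar z^\alpha\wedge\nabla_{\bar\alpha}$ appearing in them is the Dolbeault differential. Lemma~\ref{lem:action} is an algebraic consequence of~\eqref{eq:cov}, so it also holds on $M$. The arguments of~\S\ref{ssec:proof} and~\S\ref{ssec:aux} now apply without change. This completes the proof of Proposition~\ref{prop:main}. \qed

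\end{document}
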